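\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[One scrambled pair on Peano continua]{The Peano continua on which one scrambled pair implies Li-Yorke chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ruette and Snoha proved that a graph map with a scrambled pair has a Cantor scrambled set. We determine all Peano continua with this property. Let $S$ be the set of points of a Peano continuum having no neighborhood which is a graph. If $S$ is countable and all but finitely many of its points separate $S$, then one scrambled pair implies a Cantor $\delta$-scrambled set. If $S$ is countable and infinitely many of its points do not separate $S$, then one scrambled pair implies an infinite $\delta$-scrambled set, but not an uncountable scrambled set. If $S$ is uncountable, then some selfmap has a scrambled pair and no scrambled set with three points.
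\end{abstract}

\maketitle

\section{Introduction and main results}\label{S:intro}

In what follows, $X$ is a compact metric space with metric $d$, all maps are continuous, and finite sets count as countable. For a map $f\colon X\to X$ we write $h(f)$ for the topological entropy and $\omega_f(x)$ for the \emph{$\omega$-limit set} of $x$, that is, the set of limit points of the trajectory $(f^n(x))_{n\ge0}$.

\begin{definition}
Given $\delta>0$, two points $x,y$ form a \emph{$\delta$-scrambled pair} of $f$ when
$$
\liminf_{n\to\infty}d(f^n(x),f^n(y))=0\quad\text{and}\quad\limsup_{n\to\infty}d(f^n(x),f^n(y))\ge\delta .
$$
They form a \emph{scrambled pair} when this holds for some $\delta>0$. A set is \emph{scrambled} (\emph{$\delta$-scrambled}) when any two of its points form such a pair. A map with an uncountable scrambled set is called \emph{Li-Yorke chaotic}.
\end{definition}

A \emph{Peano continuum} is a non-degenerate, connected and locally connected compact metric space. It is a \emph{dendrite} if it contains no simple closed curve, and a \emph{graph} if it is a finite union of arcs meeting only at endpoints. A \emph{tree} is a graph which is a dendrite. The starting point of this paper is the following theorem. It is due to Kuchta and Sm\'\i tal~\cite{KS} for the interval and to Kuchta~\cite{K} for the circle.

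\begin{theorem}[Ruette, Snoha~\cite{RS}]\label{T:graph}
Every selfmap of a graph which has a scrambled pair has a Cantor $\delta$-scrambled set for some $\delta>0$.
\end{theorem}

The conclusion fails on the square~\cite{FPS}, on the Warsaw circle~\cite{GL} and on some dendrites~\cite{Koc}; see also \cite{A,D,Ro}. The strongest positive result beyond graphs that we know of is due to Askri.

\begin{theorem}[Askri {\cite[Theorem C]{A}}]\label{T:askri}
Let $X$ be a dendrite whose set of endpoints is closed and has finitely many accumulation points. If $f\colon X\to X$ has a scrambled pair $(x,y)$ with $\omega_f(x)$ uncountable, then $f$ is Li-Yorke chaotic.
\end{theorem}

We show exactly how far Theorem~\ref{T:graph} extends among Peano continua, and what remains of it when it fails. For a characterization of the same kind, concerning generic chaos on dendrites, see~\cite{SST}.

\begin{definition}
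A point of $X$ is \emph{regular} if it has a neighborhood which is a graph, and \emph{singular} otherwise. The singular points form a closed set $\Sing(X)$. In a Peano continuum $X$, a point $c$ \emph{separates} a set $S$ if $S$ meets at least two components of $X\setminus\{c\}$. We say that a Peano continuum $X$ is
\begin{itemize}
\item of \emph{type I} if $\Sing(X)$ is countable and all but finitely many of its points separate $\Sing(X)$;
\item of \emph{type II} if $\Sing(X)$ is countable and $X$ is not of type I;
\item of \emph{type III} if $\Sing(X)$ is uncountable.
\end{itemize}
\end{definition}

Our main result is the following trichotomy.

\begin{theorem}\label{T:main}
Let $X$ be a Peano continuum.
\begin{enumerate}
\item[(i)] If $X$ is of type I, every selfmap of $X$ with a scrambled pair has a Cantor $\delta$-scrambled set for some $\delta>0$.
\item[(ii)] If $X$ is of type II, every selfmap of $X$ with a scrambled pair has an infinite $\delta$-scrambled set for some $\delta>0$, but some selfmap of $X$ has a scrambled pair and is not Li-Yorke chaotic.
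\item[(iii)] If $X$ is of type III, some selfmap of $X$ has a scrambled pair and no scrambled set with three points.
\end{enumerate}
In particular, one scrambled pair implies Li-Yorke chaos on $X$ if and only if $X$ is of type I.
\end{theorem}

Graphs have no singular point. The Hawaiian earring, the infinite star (a null sequence of arcs with a common endpoint) and the null comb (an arc with a null sequence of teeth converging to an endpoint) have exactly one. So all of these are of type I. Now attach a null sequence of infinite stars, by their centers, to the points of a convergent sequence. If the sequence lies in an arc, the result is of type I. If it lies in a circle, or consists of the tips of the teeth of a null comb, the result is of type II. The Gehman dendrite, the Sierpi\'nski gasket and all Peano continua of dimension at least two are of type III. For dendrites the criterion reads as follows.

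\begin{corollary}\label{C:dendrite}
Let $X$ be a dendrite and let $E'$ be the set of accumulation points of its endpoints. One scrambled pair implies Li-Yorke chaos on $X$ if and only if $E'$ is countable and contained in a subtree of $X$.
\end{corollary}

Thus in Theorem~\ref{T:askri} neither the assumption on $\omega_f(x)$ nor the closedness of the set of endpoints is needed. A large part of our argument does not use connectedness, and gives the next theorem.

\begin{theorem}\label{T:countable}
Let $X$ be a compact metric space with $\Sing(X)$ countable. Let $(x,y)$ be a scrambled pair of $f\colon X\to X$, labelled so that $\omega_f(x)$ is infinite. Then $f$ has an infinite $\delta$-scrambled set for some $\delta>0$. If $\omega_f(x)\not\subseteq\Sing(X)$, this set can be taken to be a Cantor set.
\end{theorem}

This contains both Theorem~\ref{T:graph} and the result on countable compact spaces in \cite[Corollary~6]{RS}. We do not classify the continua which are not locally connected. For them the singular set cannot decide the question: in Cook's continuum~\cite{C}, whose only selfmaps are the identity and the constants, every point is singular and no map has a scrambled pair.

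We use Theorem~\ref{T:graph} only for arcs, and we do not need Blokh's classification of $\omega$-limit sets, on which the proof in~\cite{RS} rests. We also use the following two results. The uniform $\delta$ in the first one comes from the proof in~\cite{BGKM}, as pointed out in~\cite{RS}.

\begin{theorem}[Blanchard, Glasner, Kolyada, Maass~\cite{BGKM}]\label{T:entropy}
Every map $f\colon X\to X$ with $h(f)>0$ has a Cantor $\delta$-scrambled set for some $\delta>0$.
\end{theorem}

\begin{proposition}[Ruette, Snoha {\cite[Proposition 5]{RS}}]\label{P:RS}
If some infinite $\omega$-limit set of $f\colon X\to X$ contains a periodic point and a relatively isolated point, then $f$ has an infinite $\delta$-scrambled set for some $\delta>0$.
\end{proposition}

Section~\ref{S:prelim} collects basic facts and two criteria for chaos. Theorem~\ref{T:countable} is proved in Section~\ref{S:countable}, and Theorem~\ref{T:main}(i) in Section~\ref{S:typeI}. Section~\ref{S:examples} constructs the maps required by (ii) and (iii), and ends with the proof of Corollary~\ref{C:dendrite}.

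\section{Preliminaries on $\omega$-limit sets and free arcs}\label{S:prelim}

\subsection{Standard facts}
A set $E$ is \emph{invariant} if $f(E)\subseteq E$. The following facts are well known; for (F1) and (F2) see \cite[Chapter IV]{BC}.
\begin{enumerate}
\item[(F1)] A finite $\omega$-limit set is a periodic orbit. For $r\ge1$, the set $\omega_f(x)$ is the union of the sets $\omega_{f^r}(f^i(x))$, $0\le i<r$, and $f$ maps each of them onto the next one, cyclically.
\item[(F2)] An $\omega$-limit set has no nonempty proper invariant subset which is relatively clopen. Together with (F1) this has two consequences. An isolated point of an infinite $\omega$-limit set is not periodic. If an $\omega$-limit set contains a fixed point $z$, then every nonempty clopen subset of it which is invariant under some iterate of $f$ contains $z$.
\item[(F3)] Every nonempty subset of a countable compact metric space has an isolated point. A minimal set is a periodic orbit or is uncountable. Hence a nonempty countable compact invariant set contains a periodic point.
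\item[(F4)] If $(x,y)$ is scrambled for $f$, then $\omega_f(x)$ or $\omega_f(y)$ is infinite, and $(f^n(x),f^n(y))$ is scrambled for $f^r$ for all $n\ge0$, $r\ge1$. A $\delta$-scrambled set of $f^r$ is $\delta$-scrambled for $f$.
\end{enumerate}

In a Peano continuum, components of open sets are open and arcwise connected, and close points are joined by small arcs. The image of an arc under a map is arcwise connected. See~\cite{N}.

\subsection{Free arcs}
An arc $A\subseteq X$ is \emph{free} if $A$ without its endpoints is open in $X$. We identify it with a real interval $[a,b]$. Subarcs of free arcs are free. Dynamics on spaces containing a free arc was studied systematically in~\cite{DSS}.

A regular point has arbitrarily small neighborhoods which are finite unions of free arcs ending at this point. Hence $X\setminus\Sing(X)$ is a countable union of free arcs. If $\Sing(X)$ is countable, it follows that $\dim X\le1$, and that every uncountable subset of $X$ meets some free arc in an uncountable set.

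\begin{lemma}\label{L:free}
Let $[a,b]$ be a free arc and $C$ a connected set not contained in $(a,b)$. If $u\in C\cap[a,b]$, then $C$ contains $[a,u]$ or $[u,b]$. Consequently, any connected set meets a free arc in a union of at most two intervals.
\end{lemma}

\begin{proof}
Otherwise $C$ omits some $s\in[a,u)$ and some $s'\in(u,b]$. The set $(s,s')$ is open in $X$ and its boundary is $\{s,s'\}$, so it contains $C$, a contradiction.
\end{proof}

\subsection{Two criteria for a Cantor scrambled set}
The first criterion is the usual horseshoe argument, to be combined with Theorem~\ref{T:entropy}.

\begin{lemma}\label{L:horseshoe}
Let $D_0,D_1$ be disjoint closed sets and, for $i=0,1$, let $\AAA_i$ be a nonempty family of nonempty compact subsets of $D_i$. Suppose that there are $t_0,t_1\ge1$ such that, for every $A\in\AAA_i$, the set $f^{t_i}(A)$ contains a member of $\AAA_0$ and a member of $\AAA_1$. Then $h(f)>0$.
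\end{lemma}

\begin{proof}
The hypothesis remains true with both $t_i$ replaced by $t=t_0t_1$. So every finite word in $0,1$ is the itinerary through $D_0,D_1$ of some point under $f^t$. Hence $h(f^t)\ge\log2$.
\end{proof}

The second criterion does not go through entropy. This is unavoidable: already on the null comb, a map of zero entropy may have an infinite $\omega$-limit set containing a fixed point \cite[Example 1]{A}.

\begin{lemma}\label{L:lags}
Let $a\in X$ and $\delta>0$ be such that $d(f^m(a),a)\ge\delta$ for all $m\ge1$, and let $\omega_f(a)$ contain a periodic point of period $r$. Let $n_1<n_2<\cdots$ be integers congruent modulo $r$, and let $\AAA_1,\AAA_2,\dots$ be nonempty families of nonempty compact sets such that
\begin{enumerate}
\item[(a)] every neighborhood of $a$ contains all members of $\AAA_i$ for all large $i$;
\item[(b)] for each $i$, each $A\in\AAA_i$ and all large $k$, the set $f^{n_k-n_i}(A)$ contains a member of $\AAA_j$ either for every $j<k$ or for every $j\ge k$.
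\end{enumerate}
Then $f$ has a Cantor $\delta$-scrambled set.
\end{lemma}

\begin{proof}
We may assume that $n_1=0$. Call a multiple $\ell$ of $r$ a \emph{lag} of a compact set $C$ if, for some $i$ with $n_i+\ell\ge0$, the set $f^{n_i+\ell}(C)$ contains a member of $\AAA_i$. Let $\ell$ be a lag of $C$, let $B$ be a closed ball centered at $a$, and let $N\ge1$. By (a) and (b), for all large $k$ the set $f^{n_k+\ell}(C)\cap B$ contains a member of $\AAA_j$ for at least $N$ values of $j$. Each of them gives a lag $n_k+\ell-n_j$ of $C\cap f^{-(n_k+\ell)}(B)$. Thus
\begin{equation}\label{E:lags}
C\cap f^{-(n_k+\ell)}(B)\ \text{ has at least $N$ lags for all large $k$.}
\end{equation}

For finite binary words $w$ we construct compact sets $C_w$ with lags $\ell_w$, the lags being distinct for distinct words of equal length. For the empty word take a member of $\AAA_1$ and the lag $0$. Suppose that this has been done for words of length $s$. If $m$ is a positive difference of two of their lags, then $r$ divides $m$, so there is $t_m\ge0$ with $d(f^{t_m+m}(a),f^{t_m}(a))<2^{-s}$. Choose a closed ball $B$ around $a$ such that, for all these $m$ and all $u,v\in B$,
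$$
d(f^m(u),v)>(1-2^{-s})\delta\quad\text{and}\quad d(f^{t_m+m}(u),f^{t_m}(v))<2^{-s}.
$$
By \eqref{E:lags} there is $k$ such that, for every $w$ of length $s$, we have $n_k+\ell_w\ge s$ and the set $C'_w:=C_w\cap f^{-(n_k+\ell_w)}(B)$ has at least $2^{s+1}$ lags. Put $C_{w0}=C_{w1}=C'_w$, and choose pairwise distinct lags for these $2^{s+1}$ sets.

Let $w,w'$ have length $s$, with $m=\ell_{w'}-\ell_w>0$, and let $u\in C'_w$, $v\in C'_{w'}$. At time $n_k+\ell_{w'}\ge s$ the trajectories of $u$ and $v$ are more than $(1-2^{-s})\delta$ apart, and $t_m$ steps later they are less than $2^{-s}$ apart. In particular the sets $C'_w$, $|w|=s$, are pairwise disjoint. So the compact set $Q=\bigcap_s\bigcup_{|w|=s}C'_w$ carries a natural continuous surjection $\chi\colon Q\to\{0,1\}^{\mathbb N}$, and two points with different images form a $\delta$-scrambled pair.

It remains to find a Cantor set on which $\chi$ is injective. Let $Q'\subseteq Q$ be a minimal closed set on which $\chi$ is onto. Every nonempty open subset of $Q'$ has an image with nonempty interior. It therefore contains two arbitrarily small closed balls of $Q'$ with disjoint images. Iterating this gives the Cantor set.
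\end{proof}

\section{With countably many singular points, one scrambled pair implies an infinite scrambled set}\label{S:countable}

We first study uncountable $\omega$-limit sets, in an arbitrary compact metric space. Let $L$ be an $\omega$-limit set of $f$ and $A$ a free arc with $L\cap A$ uncountable. A subarc of $A$ is \emph{thick} if it contains uncountably many points of $L$. A thick arc can be cut into any finite number of thick arcs. For subarcs $I\subseteq I'$ of $A$ we write $I\Subset I'$ if $I'\setminus I$ has two components and both have thick closures.

\begin{lemma}\label{L:stable}
Assume that $h(f)=0$. Let $V$ be thick and let $I_j\Subset I'_j$ for $1\le j\le q$. Then there is a thick arc $U\subseteq V$ such that, for all $n\ge0$ and all $j$,
$$
f^n(U)\cap I_j\ne\emptyset\ \Longrightarrow\ f^n(U)\subseteq I'_j .
$$
\end{lemma}

\begin{proof}
We first show that, for any thick arcs $U$ and $V$, some $f^n(U)$ with $n\ge1$ contains a thick subarc of $V$. Let $L=\omega_f(x)$. The arc $U$ contains two points $f^i(x)$ and $f^{i+m}(x)$ with $m\ge1$. So the sets $C_r=\bigcup_{j\ge0}f^{r+jm}(U)$, $1\le r\le m$, are connected, and their closures cover $L$. By Lemma~\ref{L:free} each $C_r$ meets $V$ in at most two intervals. Hence the sets $C_r$ themselves cover all but finitely many points of $L\cap V$. So some $f^n(U)$ contains uncountably many of these points, and one of the intervals forming $f^n(U)\cap V$ is thick.

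Next let $V$ and $B$ be thick. We claim that $V$ has a thick subarc none of whose images under the iterates of $f$ contains $B$. If not, the first step shows that every thick arc $U$ satisfies $f^n(U)\supseteq B$ for some $n\ge1$. Applied to two disjoint thick subarcs of $B$, this gives $h(f)>0$ by Lemma~\ref{L:horseshoe}, a contradiction.

Now apply the claim $2q$ times, taking for $B$ the closures of the components of the sets $I'_j\setminus I_j$. The resulting arc $U$ has the required property by Lemma~\ref{L:free}.
\end{proof}

The next proposition extends \cite[Theorem A(2)]{A}, which concerns dendrites with a countable closed set of endpoints.

\begin{proposition}\label{P:noperiodic}
If $h(f)=0$ and $L=\omega_f(x)$ meets a free arc $A$ in an uncountable set, then $L$ contains no periodic point.
\end{proposition}

\begin{proof}
Write $x_k=f^k(x)$, and suppose that $L$ contains a periodic orbit. Shrinking $A$, we may assume that $A$ misses this orbit. Then
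\begin{equation}\label{E:gaps}
\text{the set $\{k: x_k\in A\}$ has arbitrarily long gaps.}
\end{equation}
Take a thick arc $I\Subset A$. Lemma~\ref{L:stable} gives a thick arc $V\subseteq I$ such that $f^k(V)\subseteq A$ whenever $f^k(V)$ meets $V$. Cut $V=[s_0,s_5]$ into five thick arcs by points $s_1<\dots<s_4$. Let $U\subseteq[s_2,s_3]$ be given by Lemma~\ref{L:stable} for the pairs
$$
[s_1,s_3]\Subset[s_0,s_4]\quad\text{and}\quad[s_2,s_4]\Subset[s_1,s_5].
$$
The interior of $U$ contains three points of $L$, so there are $n,m,m'\ge1$ such that $x_{n+m'}<x_n<x_{n+m}$ are points of $U$.

Since $f^m(V)$ meets $V$, it lies in $A$. If $f^m$ had a fixed point in $V$, all the sets $f^{jm}(V)$ would lie in $A$, contrary to \eqref{E:gaps}. Hence $f^m(u)>u$ for all $u\in V$. In the same way, $f^{m'}(u)<u$ for all $u\in V$.

Let $k\ge n$. The points $x_k$, $x_{k+m}$ and $x_{k+m'}$ belong to $f^{k-n}(U)$. So if $x_k\in[s_1,s_3]$, then $x_k<x_{k+m}\le s_4$, and if $x_k\in[s_2,s_4]$, then $s_1\le x_{k+m'}<x_k$. Thus, from time $n$ on, the trajectory returns to $[s_1,s_4]$ with gaps at most $\max(m,m')$. This contradicts \eqref{E:gaps}.
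\end{proof}

As in the solenoidal case in~\cite{RS}, the proof of the next proposition looks for a periodic arc containing a scrambled pair. The difficulty is to show that such an arc must exist.

\begin{proposition}\label{P:minimal}
Assume that $h(f)=0$. Let $(x,y)$ be a scrambled pair and $M$ a minimal set such that $(p,p)\in\omega_{f\times f}(x,y)$ for all $p\in M$. If $M$ meets a free arc $A=[a,b]$ in an uncountable set, then $f$ has a Cantor $\delta$-scrambled set for some $\delta>0$.
\end{proposition}

\begin{proof}
We use Lemma~\ref{L:stable} with $L=M$. Let $\mu$ be an ergodic invariant probability measure on $M$. It has no atoms and its support is $M$, so a subarc of $A$ is thick if and only if it has positive measure. Put $s(u)=\mu([a,u])$ for $u\in A$, and $W=\{u\in X: M\subseteq\omega_f(u)\}$. The set $W$ is invariant and contains $M$, $x$ and $y$. Its points have injective trajectories.

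\emph{Step 1: if $u\in W$ and $I\Subset A$, then $\{k:f^k(u)\in I\}$ has density $\mu(I)$.}
Fix $\eps>0$. Choose $I\Subset I'$ with $\mu(I')<\mu(I)+\eps$ and, if $\mu(I)>0$, choose $I''\Subset I$ with $\mu(I'')>\mu(I)-\eps$. Let $U$ be given by Lemma~\ref{L:stable} for these pairs. Since $\mu(U)>0$, Birkhoff's theorem gives $p\in U$ which visits $I'$ and $I''$ with frequencies $\mu(I')$ and $\mu(I'')$. Also $f^t(u)\in U$ for some $t$. For every $k$,
$$
f^k(p)\in I''\ \Longrightarrow\ f^{k+t}(u)\in I\ \Longrightarrow\ f^k(p)\in I'.
$$
Letting $\eps\to0$ proves the claim.

\emph{Step 2: reduction to the interval.}
Choose thick arcs $I_0\Subset I_1\Subset A$, and let $U\subseteq I_0$ be given by Lemma~\ref{L:stable} for these two pairs. Replacing $(x,y)$ by one of its images, we may assume that $x,y\in U$. Write $x_n=f^n(x)$, $y_n=f^n(y)$, and put
$$
R=\{n\ge0: f^n(U)\subseteq I_1\}.
$$
This set contains every $n$ for which $f^n(U)$ meets $I_0$. It has bounded gaps, because $U$ meets the minimal set $M$.

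Suppose that, for some $n\in R$, the set $f^n(U)$ contains a periodic point, of period $r$ say. All the sets $f^{n+jr}(U)$, $j\ge0$, contain this point and so lie in $A$. The closure of their union is an $f^r$-invariant arc containing the scrambled pair $(x_n,y_n)$. The conclusion then follows from (F4) and Theorem~\ref{T:graph}.

\emph{Step 3: such an $n$ exists.}
Suppose not. If $n\in R$ and $k\ne n$, then $f^k(u)\ne f^n(u)$ for all $u\in U$, since otherwise $f^n(u)$ would be periodic. So, if moreover $f^k(U)\subseteq A$, the order of $f^k(u)$ and $f^n(u)$ does not depend on $u\in U$.

Let $n,m\in R$ be distinct and let $u,v\in U\cap W$. If $f^k(u)$ lies strictly between $f^n(u)$ and $f^m(u)$, then $f^k(U)$ meets $I_1$ and so lies in $A$. Therefore $f^k(v)$ lies strictly between $f^n(v)$ and $f^m(v)$. The same holds with $u$ and $v$ interchanged. By Step~1 the two intervals have equal measure. They also have the same orientation, so
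\begin{equation}\label{E:translation}
s(f^m(u))-s(f^n(u))=s(f^m(v))-s(f^n(v)).
\end{equation}
In particular $s(x_n)-s(y_n)$ is constant on $R$. For suitable $n$, both $x_n$ and $y_n$ are arbitrarily close to a point of $M$ in the interior of $I_0$, and such $n$ belong to $R$. So the constant is $0$.

The set $R$ has bounded gaps and $d(x_n,y_n)\not\to0$. By uniform continuity, $d(x_n,y_n)$ does not tend to $0$ along $R$ either. Hence there are distinct $n,m\in R$ such that the subarcs of $A$ joining $x_n$ to $y_n$ and $x_m$ to $y_m$ intersect. Both have measure zero, so $s(x_n)=s(x_m)$. By \eqref{E:translation}, $s(f^n(p))=s(f^m(p))$ for all $p\in M\cap U$. The non-degenerate fibers of $s$ are countably many intervals of measure zero, and $\mu$ is invariant. So for some $p\in M\cap U$ the point $f^n(p)$ lies in none of them. Then $f^n(p)=f^m(p)$, which is impossible in an infinite minimal set.
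\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:countable}]
By Theorem~\ref{T:entropy} we may assume that $h(f)=0$. Put $L=\omega_f(x)$.

Suppose that $L$ is uncountable. By Proposition~\ref{P:noperiodic} it contains no periodic point. The set $\{p:(p,p)\in\omega_{f\times f}(x,y)\}\subseteq L$ is nonempty, closed and invariant, so it contains a minimal set $M$. By (F3), $M$ is uncountable, and Proposition~\ref{P:minimal} applies.

Suppose now that $L$ is countable. If $L\subseteq\Sing(X)$, apply (F3) and Proposition~\ref{P:RS}. Otherwise the relatively open set $L\setminus\Sing(X)$ contains a point $a$ isolated in $L$. Put $\delta=d(a,L\setminus\{a\})$. By (F2) we have $d(f^m(a),a)\ge\delta$ for all $m\ge1$. By (F3), $\omega_f(a)$ contains a periodic point; let $r$ be its period. Since $a$ is regular, there is a free arc $[a,b]$ meeting $L$ only at $a$ and containing points $q_i=f^{n_i}(x)$ which decrease strictly to $a$. We may take the $n_i$ increasing and congruent modulo $r$.

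Let $\AAA_i$ consist of the single arc $[q_{i+1},q_i]$. The image of this arc under $f^{n_k-n_i}$ contains $q_k$ and $f^{n_{i+1}-n_i}(q_k)$. As $k\to\infty$, the latter point tends to $f^{n_{i+1}-n_i}(a)\notin[a,b]$. By Lemma~\ref{L:free}, for large $k$ the image contains $[a,q_k]$ or $[q_k,b]$. So Lemma~\ref{L:lags} gives a Cantor $\delta$-scrambled set.
\end{proof}

\section{On continua of type I, one scrambled pair implies a Cantor scrambled set}\label{S:typeI}

In view of (F4) and Theorem~\ref{T:countable}, part (i) of Theorem~\ref{T:main} reduces to the following statement.

\begin{proposition}\label{P:typeI}
Let $X$ be of type I. If $f\colon X\to X$ has an infinite $\omega$-limit set contained in $\Sing(X)$, then $f$ has a Cantor $\delta$-scrambled set for some $\delta>0$.
\end{proposition}

Throughout this section $X$ is of type I and $S=\Sing(X)$ is infinite. We shall place $S$ in a tree. The argument that follows is related to the description by Li and Ye~\cite{LY} of the chain recurrent points of tree maps of zero entropy. Here, however, $f$ need not preserve the tree, and we can use only its values on $S$.

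\begin{lemma}\label{L:tree}
The set $S$ lies in a tree $T_0\subseteq X$. Moreover, $S$ embeds in a tree $T$, not necessarily contained in $X$, with the following property, where $[u,v]$ denotes the arc of $T$ from $u$ to $v$:
\begin{equation}\label{E:tree}
\text{a subcontinuum of $X$ containing $u,v\in S$ contains $S\cap[u,v]$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $F$ be the finite set of points of $S$ which do not separate $S$. Let $c\in S$, and let $O$ be a component of $X\setminus\{c\}$ meeting $S$. We show that $O$ meets $F$. For $u\in O$, let $D(u)$ be the complement of the component of $X\setminus\{u\}$ containing $c$. It is closed and contains $u$. Since $X\setminus O$ is connected, $D(u)\subseteq O$. Since $(X\setminus D(u))\cup\{u\}$ is connected, $v\in D(u)\setminus\{u\}$ implies $D(v)\subseteq D(u)\setminus\{u\}$. By compactness and Zorn's lemma, there is $u\in S\cap O$ for which $S\cap D(u)$ is minimal. Then $S\cap D(u)=\{u\}$, so $u\in F$.

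Thus every point of $S\setminus F$ separates $F$. Any tree $T_0\subseteq X$ containing $F$ therefore contains $S$. Let $F_1$ consist of $F$ and the branch points of $T_0$. For $c\in S\setminus F_1$, the set $T_0\setminus\{c\}$ has two components, and they lie in different components of $X\setminus\{c\}$. So a subcontinuum of $X$ containing $u,v\in S$ contains all points of $S\setminus F_1$ between $u$ and $v$ in $T_0$.

For each $p\in S\cap F_1$, consider the branches of $T_0$ at $p$ along which $S$ does not accumulate at $p$. Detach them from $p$, attach them to a new point $p'$, and join $p'$ to $p$ by a new arc. This gives a tree $T$ in which $S$ has its original topology, and the conclusion of the previous paragraph still holds in $T$. If $p\in S\cap F_1$ is an interior point of $[u,v]$, then this arc uses an old branch at $p$. So $p$ is a limit of points of $(S\setminus F_1)\cap[u,v]$, and \eqref{E:tree} follows.
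\end{proof}

Until the end of the section, intervals are taken in $T$. For points of $S$, write $(u,v)\to(u',v')$ if there is $n\ge1$ such that $u',v'\in f^n(C)$ for every subcontinuum $C$ of $X$ containing $u$ and $v$. This relation is transitive. By \eqref{E:tree}, it remains true if $u',v'$ are replaced by any two points of $S\cap[u',v']$.

\begin{lemma}\label{L:crossing}
Let $w\le c_0<c_0'<c_1<c_1'\le w'$ be points of $S$, in this order on an arc of $T$. If $(c_0,c_0')\to(w,w')$ and $(c_1,c_1')\to(w,w')$, then $h(f)>0$.
\end{lemma}

\begin{proof}
Let $O_0$ be the component of $X\setminus\{c_0'\}$ containing $c_0$, and $O_1$ the component of $X\setminus\{c_1\}$ containing $c_1'$. These sets are arcwise connected, so \eqref{E:tree} gives $c_1,c_1'\notin O_0$ and $c_0'\notin O_1$. If $O_0$ met $O_1$, it would therefore contain $O_1$, and with it $c_1'$. Hence the closed sets $D_0=O_0\cup\{c_0'\}$ and $D_1=O_1\cup\{c_1\}$ are disjoint. Let $\AAA_i$ be the family of all arcs in $X$ from $c_i$ to $c_i'$; they lie in $D_i$. An arcwise connected continuum containing $w$ and $w'$ contains a member of each family, so Lemma~\ref{L:horseshoe} applies.
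\end{proof}

\begin{lemma}\label{L:convex}
Assume that $h(f)=0$. Let $L\subseteq S$ be an $\omega$-limit set containing a fixed point $z$, and let $g$ be an iterate of $f$. Let $c\in L$ and $e\in(z,c)\setminus L$ be such that $L\cap[e,c]$ contains no periodic point. Let $K_0\subseteq L$ be a $g$-invariant set containing $c$ such that $L\cap[c,u]\subseteq K_0$ for all $u\in K_0$. Then $L\cap[e,c]\subseteq K_0$.
\end{lemma}

\begin{proof}
Let $H$ be the component of $T\setminus\{e\}$ containing $c$. The conclusion is clear if $K_0\not\subseteq H$. We assume that $K_0\subseteq H$ and derive a contradiction. Put
$$
A_0=L\setminus H,\qquad A_{n+1}=\{u\in L: g(v)\in A_n\text{ for some }v\in L\cap[c,u]\}.
$$
By induction, each $A_n$ is clopen in $L$ and disjoint from $K_0$. The compact set $K=L\setminus\bigcup_nA_n$ is $g$-invariant, contains $c$ but not $z$, and contains $L\cap[c,u]$ whenever it contains $u$. By (F2) it is not open in $L$. Hence $\tau(u)=\min\{n:u\in A_n\}$ is unbounded on $L\setminus K$. If $\tau(u)=n\ge1$, there is $v\in L\cap[c,u]$ with $\tau(g(v))=n-1$. The level sets of $\tau$ are compact, so a diagonal argument gives points $u_n$ $(n\ge0)$ and $v_n$ $(n\ge1)$ of $L\setminus K$ with
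$$
\tau(u_n)=n,\qquad v_n\in[c,u_n],\qquad g(v_n)=u_{n-1}.
$$
Since the sets $A_n$ are open, all limit points of $(u_n)$ lie in $K$.

The set $\widehat K=\bigcup_{u\in K}[c,u]$ is a subcontinuum of $T$, and $\widehat K\cap L=K$. Let $\pi(u_n)$ be the first point of $\widehat K$ on the arc from $u_n$ to $c$. Since $T$ is a tree, the points $\pi(u_n)$ form a finite set. The arcs $[\pi(u_n),u_n]$ contain $v_n$, and their diameters tend to $0$. So $\pi(u_n)\in K$ for large $n$. Moreover $g(\pi(u_n))$ and $\pi(u_{n-1})$ are both close to $u_{n-1}$, and hence they are equal for large $n$. Put $p_n=\pi(u_n)$ for large $n$, and define the remaining $p_n$, $n\ge0$, by $p_{n-1}=g(p_n)$. The $p_n$ form a backward trajectory in a finite subset of $K$, so they are periodic. For all $n\ge1$ we have $v_n\in(p_n,u_n]$, and therefore
\begin{equation}\label{E:chain}
(p_n,u_n)\to(p_{n-1},u_{n-1}).
\end{equation}

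Let $\sigma_n$ be the pair consisting of $p_n$ and the component of $T\setminus\{p_n\}$ containing $u_n$. There are finitely many such pairs. Call $\sigma_n$ \emph{recurrent} if $\sigma_m=\sigma_n$ for infinitely many $m$. In that case $p_n\in[c,u_n]$, because $p_m\in[c,u_m]$ for large $m$. Now $p_0$ is a periodic point of $L\cap H$, while $H\cap[c,u_0]=[c,e)$ contains no such point. So $\sigma_0$ is not recurrent.

Let $n\ge1$ be least such that $\sigma_n$ is recurrent, and put $p=p_n$. Take $m>n+1$ with $\sigma_m=\sigma_n$, so large that $u_m\in(p,v_n)$ and $\sigma_{m-1}\ne\sigma_{n-1}$. Since $p_{m-1}=g(p)=p_{n-1}$, this point lies between $g(v_m)=u_{m-1}$ and $g(v_n)=u_{n-1}$. With \eqref{E:chain} we get
$$
(v_m,v_n)\to(p_{m-1},u_{m-1})\to(p,u_n).
$$
Finally take $k>m$ with $\sigma_k=\sigma_n$ and $u_k\in(p,v_m)$. Then $(p,u_k)\to(p,u_n)$ by \eqref{E:chain}. As $p<u_k<v_m<v_n\le u_n$ on $[p,u_n]$, Lemma~\ref{L:crossing} gives $h(f)>0$, a contradiction.
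\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:typeI}]
Let $L\subseteq S$ be an infinite $\omega$-limit set. It is countable.

\emph{Case 1: $\omega_f(u)$ is infinite for some $u\in L$.}
Let $a$ be an isolated point of $\omega_f(u)$. As in the proof of Theorem~\ref{T:countable}, $a$ satisfies the hypotheses of Lemma~\ref{L:lags} for some $\delta$ and $r$. There is a free arc $[a,b]$ of $T$, meeting $\omega_f(u)$ only at $a$, which contains points $q_i=f^{n_i}(u)$ decreasing strictly to $a$, with the $n_i$ increasing and congruent modulo $r$. Let $\AAA_i$ be the family of all arcs in $X$ from $q_i$ to $q_{i+1}$.

Let $\alpha\in\AAA_i$. For large $k$, the arcwise connected continuum $f^{n_k-n_i}(\alpha)$ contains $q_k$ and the point $f^{n_{i+1}-n_i}(q_k)$ of $L\setminus[a,b]$. By \eqref{E:tree} it contains all $q_j$ with $j\le k$ or all $q_j$ with $j\ge k$. This gives condition (b) of Lemma~\ref{L:lags}.

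Suppose that (a) fails. Then, for infinitely many $i$, some $\alpha_i\in\AAA_i$ contains a point $w_i$, and these points converge to some $w\ne a$. A small connected closed neighborhood $N$ of $w$ misses $q_j$ for all large $j$, and meets $\alpha_i$ and $\alpha_{i'}$ for some large $i$ and some $i'\ge i+3$. By \eqref{E:tree} applied to its subarcs, a member of $\AAA_j$ contains no $q_l$ other than its endpoints. So the continuum $\alpha_i\cup N\cup\alpha_{i'}$ contains $q_i$ and $q_{i'}$ but not $q_{i+2}$, contrary to \eqref{E:tree}. Hence (a) holds, and Lemma~\ref{L:lags} applies.

\emph{Case 2: $\omega_f(u)$ is finite for every $u\in L$.}
By Theorem~\ref{T:entropy} it is enough to derive a contradiction from $h(f)=0$. By (F3) there is a periodic point $z\in L$ which is isolated among the periodic points of $L$. Passing to an iterate of $f$ and using (F1), we may assume that $z$ is fixed. Let $V\ne L$ be a clopen neighborhood of $z$ in $L$ containing no other periodic point.

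By (F2), the set of points of $L$ whose trajectory stays in $V$ is not open in $L$. So there are points which stay in $V$ arbitrarily long and then leave it. By compactness there is a sequence $(w_j)_{j\in\mathbb Z}$ in $L$ with $f(w_j)=w_{j+1}$, $w_0\notin V$, and $w_{-j}\in V$ for all $j\ge1$. The points $w_{-j}$, $j\ge1$, are distinct and different from $z$. Their limit points form a compact invariant subset of $V$, which contains $z$ by (F3). So we can choose $c=w_{-j_0}$ such that $[z,c]$ is a free arc of $T$, $L\cap[z,c]\subseteq V$, and the set
$$
\Gamma=\{w_{-j}: j>j_0\}\cap(z,c)
$$
accumulates at $z$. Clearly $(z,q)\to(z,c)$ for all $q\in\Gamma$. We claim that
\begin{equation}\label{E:claim}
(u,u')\to(q,c)\quad\text{for all }u,u',q\in\Gamma\text{ with }u\ne u'.
\end{equation}
Applied to five points $q<c_0<c_0'<c_1<c_1'$ of $\Gamma$, this contradicts Lemma~\ref{L:crossing}.

To prove \eqref{E:claim}, write $u=w_{-l}$, $u'=w_{-k}$ with $l>k$, and $q=w_{-j_1}$. Put $g=f^{l-k}$, so that $g(u)=u'$. Let $E_0=L\cap[u,u']$, and let $E_{i+1}$ be the intersection of $L$ with the smallest subcontinuum of $T$ containing $g(E_i)$. By \eqref{E:tree}, $g^i(C)\supseteq E_i$ for every subcontinuum $C$ of $X$ containing $u$ and $u'$. Each $E_i$ contains $g^i(u)$ and $g^{i+1}(u)$, so consecutive sets $E_i$ intersect. Hence Lemma~\ref{L:convex} applies to $K_0=\bigcup_iE_i$, with base point $u$ and any $e\in(z,u)\setminus L$. It gives $L\cap(z,u]\subseteq K_0$.

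So for arbitrarily large $j$ some $E_i$ contains $w_{-j}$, together with a point $g^i(u)=w_m$ with $m\ge-l$. Applying $f^{j-j_1}$, we get
$$
(u,u')\to(q,w_n)\quad\text{for arbitrarily large }n.
$$
The periodic orbit $\omega_f(w_0)$ is either $\{z\}$ or disjoint from $V$. In the first case use $(q,w_n)\to(c,w_{n+j_1-j_0})$; for large $n$ the arc $[c,w_{n+j_1-j_0}]$ contains $q$, and \eqref{E:claim} follows. In the second case $w_n\notin[z,c]$ for large $n$, so $[q,w_n]$ contains $c$ or $z$. Then $(u,u')\to(q,c)$ or $(u,u')\to(z,q)\to(z,c)$, and \eqref{E:claim} follows again.
\end{proof}

\section{On the other Peano continua, one scrambled pair does not imply Li-Yorke chaos}\label{S:examples}

In this section $X$ is a Peano continuum and $S=\Sing(X)$. We say that a point $u$ \emph{follows} a sequence $(b_n)$ if $d(f^n(u),b_n)\to0$. Two points which follow the same sequence do not form a scrambled pair.

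We use two classical extension theorems \cite[\S53]{Ku}. A map from a closed subset of $X$ into a dendrite extends to $X$. If $\dim X=1$, the same is true for maps into any Peano continuum.

\subsection{Turning a pseudo-orbit into an orbit}
The next lemma is a general form of the comb constructions in \cite[Example~2]{A} and~\cite{D}.

\begin{lemma}\label{L:hairs}
Let $B\subseteq X$ be a Peano continuum, and assume that $B$ is an arc or $\dim X=1$. Let $\varphi\colon B\to B$ be a map. Let $(b_n)_{n\ge0}$ be points of $B$ which are regular in $B$ and singular in $X$, with $d(\varphi(b_n),b_{n+1})\to0$. Then $\varphi$ extends to a map $f\colon X\to X$ such that
\begin{enumerate}
\item[(i)] some point $x$ follows $(b_n)$;
\item[(ii)] every point is eventually mapped into $B$ or follows $(b_{n+m})_n$ for some $m\in\mathbb Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct continua $B=G_{-1}\subseteq G_0\subseteq\cdots$, each obtained from the previous one by attaching an arc by one endpoint. All the points $b_m$ are then regular in every $G_n$. Along with $G_n$ we construct a point $x_n$, an arc $\alpha_n\subseteq G_n$ from $x_n$ to $b_n$, and a closed ball $N_n$ with center $x_n$ and radius $r_n>0$, disjoint from $G_{n-1}$.

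At step $n$, let $O$ be the open ball of radius $2^{-n}$ around $b_n$ with $N_0,\dots,N_{n-1}$ removed. Choose a connected open neighborhood $O'\subseteq O$ of $b_n$ such that each point of $O'\cap G_{n-1}$ is joined to $b_n$ within $O\cap G_{n-1}$ by an arc, possibly degenerate. Since $b_n$ is singular in $X$, there is $x_n\in O'\setminus G_{n-1}$. Follow an arc in $O'$ from $x_n$ towards $b_n$ up to its first point in $G_{n-1}$, and attach this piece to $G_{n-1}$ to get $G_n$. Continue it within $O\cap G_{n-1}$ to $b_n$ to get $\alpha_n$. Choose $N_n\subseteq O\setminus G_{n-1}$. The balls $N_n$ are pairwise disjoint, and $N_m\cap\alpha_n=\emptyset$ for $m\ne n$.

The set $B\cup\bigcup_nN_n$ is closed. The map equal to $\varphi$ on $B$ and to $b_{n+1}$ on $N_n$ is continuous on it, because $d(\varphi(b_n),b_{n+1})\to0$. Extend it to $\Phi\colon X\to B$. Parametrize $\alpha_n$ by $[0,1]$, from $x_n$ to $b_n$, and put
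$$
f(u)=\alpha_{n+1}\bigl(d(u,x_n)/r_n\bigr)\ \text{ for }u\in N_n,\qquad f(u)=\Phi(u)\ \text{ elsewhere}.
$$
This map is continuous since $\diam\alpha_n\to0$. We have $f(x_n)=x_{n+1}$, which gives (i). A trajectory which never enters $B$ stays in $\bigcup_nN_n$, and from $N_n$ it can only move to $N_{n+1}$. This gives (ii).
\end{proof}

\subsection{Continua of type II}

\begin{lemma}\label{L:config}
Let $X$ be of type II. There are $z\in S$ and distinct points $a_k\in S\setminus\{z\}$, $k\ge1$, converging to $z$, such that one of the following holds:
\begin{enumerate}
\item[(i)] all the $a_k$ lie on a simple closed curve;
\item[(ii)] there are arcs $\alpha_k$ from $a_k$ to $z$ with $\diam\alpha_k\to0$ and $a_j\notin\alpha_k$ for $j\ne k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take distinct points $a_k\in S$ which do not separate $S$ and converge to a point $z$ different from all of them. We may assume that no simple closed curve contains infinitely many $a_k$, and we obtain (ii) for a subsequence.

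If no arc contains infinitely many $a_k$, proceed by induction. Take the next point outside the arcs already chosen, and so close to $z$ that it is joined to $z$ by a small arc missing the points already chosen.

Otherwise we may assume that the $a_k$ decrease to $z$ along an arc $A=[z,a_1]$. A \emph{detour around $a_k$} is an arc meeting $A$ exactly in its endpoints $s,s'$, where $s<a_k<s'$. Here $s\ne z$, since otherwise the detour and $[z,s']$ would form a simple closed curve containing infinitely many $a_j$. Any arc which misses $a_k$ and joins points of $A$ on different sides of $a_k$ contains a detour around $a_k$. As $a_k$ does not separate $z$ from $a_1$, there is a detour $\gamma_k$ around $a_k$ for each $k\ge2$. Its initial point $s_k<a_k$ tends to $z$.

We claim that, for each $\eps>0$, some detour lies within distance $2\eps$ of $z$. Suppose not. For large $k$, let $w_k$ be the first point of $\gamma_k$ at distance $\eps$ from $z$. Let $w$ be a limit point of $(w_k)$, and $O$ a connected open neighborhood of $w$ of diameter less than $\eps/2$. Choose $k$ with $w_k\in O$, then $a_j<s_k$ with $d(a_j,z)<\eps/2$, and then $l$ with $w_l\in O$ and $s_l<a_j$. The union of $O$ and the initial parts of $\gamma_k$ and $\gamma_l$ up to $w_k$ and $w_l$ is arcwise connected. It contains $s_k$ and $s_l$, misses $a_j$, and lies within distance $2\eps$ of $z$. So it contains a detour around $a_j$, a contradiction.

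After passing to a subsequence of $(a_k)$, we can thus choose pairwise disjoint detours $\gamma_k$ around $a_k$, converging to $z$, whose endpoints satisfy $s'_{k+1}<s_k<a_k<s'_k$. Let $\alpha_k$ go along $A$ from $a_k$ to $z$, using $\gamma_j$ in place of $[s_j,s'_j]$ for all $j>k$. These arcs satisfy (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(ii)]
The first assertion follows from Theorem~\ref{T:countable}. For the second, take $a_k$ and $z$ from Lemma~\ref{L:config}. We construct a Peano continuum $B\subseteq X$, in which the $a_k$ are regular, and a map $\varphi\colon B\to B$ such that
$$
\varphi(a_{k+1})=a_k,\qquad\varphi(a_1)=\varphi(z)=z,
$$
and every point of $B$ is eventually mapped to $z$.

In case (i), let $B$ be the simple closed curve. Passing to a subsequence, identify $B$ with $[0,1]/(0\sim1)$ so that $a_k=2^{-k}$, and put $\varphi(t)=\min(2t,1)$.

In case (ii), let $B=\bigcup_k\alpha_k$. This is a continuous image of $[0,1]$, hence a Peano continuum. The set $\bigcup_{j\ne k}\alpha_j$ is closed and misses $a_k$, so it misses a subarc $J_k$ of $\alpha_k$ ending at $a_k$. For $k\ge1$, let $\varphi$ map $J_{k+1}$ homeomorphically onto $\alpha_k$, with $\varphi(a_{k+1})=a_k$, and let $\varphi=z$ elsewhere. Then $\varphi$ is continuous, $\varphi(\alpha_{k+1})\subseteq\alpha_k$ and $\varphi(\alpha_1)=\{z\}$.

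Since $\dim X=1$, Lemma~\ref{L:hairs} applies to the sequence
$$
(b_n)=(a_1,\ a_2,a_1,\ a_3,a_2,a_1,\ \dots).
$$
The pair $(x,z)$ is scrambled for the resulting map $f$. Every point of $X$ follows the constant sequence $z$ or a shift of $(b_n)$. So every scrambled set is countable.
\end{proof}

\subsection{Continua of type III}
We start with a model on the interval. It is Delahaye's adding machine map~\cite{De} with one backward trajectory added.

Let $\Sigma=\{0,1\}^{\mathbb N}$ be the group of $2$-adic integers, and let $e(\theta)=\sum_{i\ge1}2\theta_i3^{-i}$, so that $e(\Sigma)$ is the ternary Cantor set. For $m\ge1$ put $c_m=e(-m)$. Then $c_1=1$, and the other $c_m$ are the left endpoints of the gaps of $e(\Sigma)$. Let $y_1=3/2$ and, for $m\ge2$, let $y_m$ be the midpoint of the gap starting at $c_m$. The set $Y=e(\Sigma)\cup\{y_m:m\ge1\}$ is compact and nowhere dense. Define
$$
\varphi(e(\theta))=e(\theta+1),\qquad\varphi(y_{m+1})=y_m,\qquad\varphi(y_1)=0,
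$$
and extend $\varphi$ affinely over the gaps of $Y$. Since $y_m-c_m\to0$, we get a continuous selfmap of $B=[0,3/2]$. The formulas $\vartheta(e(\theta))=\theta$ and $\vartheta(y_m)=-m$ define a continuous map $\vartheta\colon Y\to\Sigma$ with $\vartheta\circ\varphi=\vartheta+1$. In particular $Y$ contains no periodic point.

\begin{lemma}\label{L:model}
Every point of $B$ is eventually periodic under $\varphi$ or follows $(e(\theta+n))_n$ for some $\theta\in\Sigma$.
\end{lemma}

\begin{proof}
For a binary word $w$ of length $k\ge0$, let $K_w$ be the convex hull of the points of $Y$ whose image under $\vartheta$ begins with $w$. Then $\varphi(K_w)\subseteq K_{w+1}$, the addition being modulo $2^k$. Also $K_w=K_{w0}\cup G_w\cup K_{w1}$, where $G_w$ is a gap of $Y$. If $w\ne1^k$, then $\varphi$ maps $G_w$ affinely onto $G_{w+1}$. The endpoints of $G_{1^k}$ are mapped to $\max K_{0^k}$ and to $e(0^{k+1}10^\infty)<\max K_{0^{k+1}}$, so $\varphi(G_{1^k})$ properly contains $G_{0^k}$. Hence $\varphi^{2^k}$ is affine and expanding on $G_{0^k}$, and a trajectory which stays in $\bigcup_{|w|=k}G_w$ is periodic.

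So a point $u$ which is not eventually periodic enters $\bigcup_{|w|=k}K_w$ for every $k$. There is then $\theta\in\Sigma$ such that, for each $k$ and all large $n$, the points $\varphi^n(u)$ and $e(\theta+n)$ lie in the same $K_w$ with $|w|=k$. Since $\varphi^m$ maps $(c_m,y_m]$ to $0$, the trajectory of $u$ eventually avoids all the intervals $(c_m,y_m]$. The set $K_w$ is the union of one of them and an interval of length $3^{-k}$. Therefore $|\varphi^n(u)-e(\theta+n)|\le3^{-k}$ for large $n$.
\end{proof}

Define a sequence in $Y$ by
$$
b_n=y_m\ \text{ if }n=2^j-m\text{ with }j\ge3,\ 1\le m\le j,\qquad b_n=e(n)\ \text{ otherwise}.
$$
We have $\varphi(b_n)=b_{n+1}$ unless $n+1$ equals $2^j-j$ or $2^j$ for some $j\ge3$. In these cases the error is at most $3^{-j}+y_j-c_j$. So $|\varphi(b_n)-b_{n+1}|\to0$. Moreover $\vartheta(b_n)-n\to0$ in $\Sigma$.

\begin{lemma}\label{L:notriple}
Suppose that $Y$ is embedded in $X$ and that $f\colon X\to X$ coincides with $\varphi$ on $Y$. Suppose that some point $x$ follows $(b_n)$, and that every point of $X$ is of one of three kinds: it is eventually periodic, or it follows $(e(\theta+n))_n$ for some $\theta\in\Sigma$, or it follows $(b_{\theta+n})_n$ for some $\theta\in\mathbb Z$. Then $f$ has a scrambled pair and no scrambled set with three points.
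\end{lemma}

\begin{proof}
The pair $(x,e(0))$ is scrambled, since $b_n=e(n)$ for infinitely many $n$ and $b_n=y_1\notin e(\Sigma)$ for infinitely many $n$. Periodic orbits are disjoint from the closed invariant set $Y$, so a point of the first kind belongs to no scrambled pair. If two points of the other kinds form a scrambled pair, they have the same $\theta$, by the uniform continuity of $\vartheta$. So two of any three points of a scrambled set would follow the same sequence, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(iii)]
Suppose first that some arc meets $S$ in an uncountable set. Then it contains a Cantor subset of $S$. The set $Y$ lies in a Cantor subset of $[0,3/2]$, and any two Cantor sets on the line are matched by a homeomorphism of their convex hulls. So we can identify $B$ with an arc in $X$ in such a way that $Y\subseteq S$. By Lemmas~\ref{L:hairs} and~\ref{L:model}, there is a map $f$ to which Lemma~\ref{L:notriple} applies.

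Suppose now that every arc meets $S$ in a countable set. We adapt the known method of realizing a zero-dimensional system on the endpoints of a dendrite, see \cite{Koc,D,Ro}. Let $D$ be the Gehman dendrite, viewed as the rooted binary tree with edges of depth $1,2,\dots$, completed by its Cantor set $E$ of ends. Let $D_n$ be its part of depth at most $n$.

We first construct a map $\iota\colon D\to X$ which is injective on $E$ and satisfies $\iota(E)\cap\iota(D_n)=\emptyset$ for all $n$. Fix a Cantor set $C\subseteq S$ and a point $p_\emptyset\in C$, and put $O_\emptyset=X$. Suppose that connected open sets $O_w$ and points $p_w\in C\cap O_w$ are defined for $|w|=n$, and that arcs $\beta_v$ are defined for $1\le|v|\le n$. As $C\cap O_w$ is uncountable, it contains two points $p_{w0},p_{w1}$ which differ from $p_w$ and lie on none of these arcs. Choose connected open neighborhoods $O_{w0},O_{w1}$ of them, of diameter less than $2^{-n}$, whose closures are disjoint, lie in $O_w$ and miss these arcs. Join $p_w$ to $p_{wi}$ by an arc $\beta_{wi}\subseteq O_w$. Let $\iota$ map the edges of $D$ onto the corresponding arcs $\beta_v$, and each end to the single point common to the corresponding sets $\overline{O_w}$. This map has the stated properties.

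The set $Y^*=(Y\times\{0\})\cup\{(b_n,2^{-n}):n\ge0\}$ is compact and totally disconnected. It carries the continuous map $\psi$ given by $\psi(u,0)=(\varphi(u),0)$ and $\psi(b_n,2^{-n})=(b_{n+1},2^{-n-1})$. Embed $Y^*$ in $E$ and put $Z=\iota(Y^*)$. Extend the map $\psi\circ(\iota|_{Y^*})^{-1}$ from $Z$ to a map $\rho\colon X\to D$.

For $n\ge1$, choose $\tau_n\colon X\to[0,1]$ equal to $1$ on $Z$, and to $0$ on $\iota(D_n)$ and outside the $1/n$-neighborhood of $Z$. The sum $\tau=\sum_n\tau_n\colon X\to[0,\infty]$ is continuous, is infinite exactly on $Z$, and is at most $n-1$ on $\iota(D_n)$. For $\xi\in D$ and $t\in[0,\infty]$, let $\kappa(\xi,t)$ be the last point of depth at most $t$ on the arc from the root to $\xi$. The map $\kappa$ is continuous. Define
$$
f(u)=\iota\bigl(\kappa(\rho(u),\tau(u))\bigr).
$$
On $Z$ the map $f$ is conjugate to $\psi$. If $\tau(u)\le n$ with $n\ge1$, then $f(u)\in\iota(D_n)$ and so $\tau(f(u))\le n-1$. If $\tau(u)=0$, then $f(u)=p_\emptyset$, and $\tau(p_\emptyset)=0$. So every point outside $Z$ is eventually mapped to the fixed point $p_\emptyset$. Each point of $Y$ is eventually mapped into $e(\Sigma)$, and the remaining points of $Z$ follow shifts of $(b_n)$. Lemma~\ref{L:notriple} completes the proof.
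\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:dendrite}]
A regular point is clearly not in $E'$. A point outside $E'$ has a neighborhood which is a subdendrite with finite boundary containing finitely many endpoints of $X$. This subdendrite has finitely many endpoints, so it is a tree. Thus $\Sing(X)=E'$.

If $E'$ is finite, then $X$ is of type I and $E'$ lies in a subtree. Suppose that $E'$ is infinite. If $X$ is of type I, then $E'$ lies in a subtree by Lemma~\ref{L:tree}. Conversely, if $E'$ is countable and lies in a subtree, take the smallest such subtree. Every point of $E'$ other than its finitely many endpoints separates $E'$, so $X$ is of type I. Now apply Theorem~\ref{T:main}.
\end{proof}

\end{document}
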